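\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Dom}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{col}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thr]{Remark}
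\newtheorem{exm}[thr]{Example}
\numberwithin{equation}{section}

\title{Necessary and sufficient conditions for strong stability\\
and regular stabilizability of neutral type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear neutral type systems in the Hilbert space
$\C^n\times L_2$ in the critical case, where eigenvalues may approach the
imaginary axis. The neutral term is given by an arbitrary matrix measure
without an atom at zero, so it may be singular and may contain incommensurate
delays. We prove that the system is strongly stable if and only if its
characteristic matrix is invertible on the imaginary axis and satisfies an
estimate of Kreiss type in the right half-plane. More generally, we determine
the growth of the semigroup up to constant factors. We also prove that the
system is strongly stabilizable by a regular feedback if and only if it
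satisfies the rank condition in the closed right half-plane and a Hautus
inequality with a square summable weight. The proof uses a version of the
Kreiss matrix theorem for control systems. These criteria replace the
sufficient conditions of [R.~Rabah, G.M.~Sklyar, P.Yu.~Barkhayev, ESAIM Control
Optim.\ Calc.\ Var.\ 18 (2012), 656--692], which concern one neutral delay and
simple eigenvalues on the unit circle, and they decide the case of multiple
eigenvalues left open there.
\end{abstract}

\section{Introduction}

The eigenvalues of a neutral type system may all lie in the open left
half-plane and yet approach the imaginary axis at infinity. Exponential
stability is then impossible, and the location of the spectrum does not tell
whether the solutions tend to zero. We consider this situation for the system
\begin{equation}\label{syst}
\frac{\mathrm d}{\mathrm dt}\,[z(t)-Kz_t]=Lz_t+Bu(t),\qquad t\ge0,
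\end{equation}
where $z(t)\in\C^n$, $z_t(\theta)=z(t+\theta)$ for $\theta\in[-1,0]$,
$B\in\C^{n\times p}$, and
\begin{equation}\label{KL}
Kf=\int_{[-1,0]}\mathrm d\eta(\theta)f(\theta),\qquad
Lf=\int_{-1}^0A_2(\theta)f'(\theta)\dd\theta
  +\int_{-1}^0A_3(\theta)f(\theta)\dd\theta .
\end{equation}
Here $\eta$ is an $n\times n$ matrix of finite complex Borel measures with
$\eta(\{0\})=0$, and the entries of $A_2,A_3$ belong to $L_2(-1,0)$. Thus $L$
is an arbitrary bounded operator from $H^1=H^1(-1,0;\C^n)$ to $\C^n$.

The state space is $M_2=\C^n\times L_2(-1,0;\C^n)$, and the operator model
of \eqref{syst} is $\dot x=\A x+\B u$, where $\B u=(Bu,0)$ and
\[
\A(x_0,f)=(Lf,f'),\qquad
\Dom(\A)=\{(x_0,f):\ f\in H^1,\ x_0=f(0)-Kf\}.
\]
By a theorem of Burns, Herdman and Stech \cite{BHS}, $\A$ generates a
$C_0$-semigroup. For $g\in\Dom(\A)$ one has
$\e^{t\A}g=(z(t)-Kz_t,z_t)$, where $z$ solves \eqref{syst} with $u=0$. The
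spectrum of $\A$ is the set of zeros of $\det\Delta$, where
\begin{equation}\label{Delta}
\begin{gathered}
\Delta(\lambda)=\lambda\Delta_0(\lambda)
-\lambda\int_{-1}^0\e^{\lambda\theta}A_2(\theta)\dd\theta
-\int_{-1}^0\e^{\lambda\theta}A_3(\theta)\dd\theta,\\
\Delta_0(\lambda)=I-\int_{[-1,0]}\e^{\lambda\theta}\dd\eta(\theta).
\end{gathered}
\end{equation}
The system is \emph{strongly stable} if $\e^{t\A}g\to0$ as $t\to\infty$ for
all $g\in M_2$. It is \emph{regularly stabilizable} if it is made strongly
stable by some \emph{regular feedback}
\begin{equation}\label{feedback}
u(t)=\int_{-1}^0F_2(\theta)\dot z(t+\theta)\dd\theta
    +\int_{-1}^0F_3(\theta)z(t+\theta)\dd\theta,\qquad
F_2,F_3\in L_2(-1,0;\C^{p\times n}).
\end{equation}
Such a feedback does not change $K$ or $\Dom(\A)$.

Both properties have been studied for one neutral delay, $Kf=A_{-1}f(-1)$.
Let $\sigma_1$ be the set of eigenvalues of $A_{-1}$ on the unit circle. The
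next two theorems were proved by Rabah, Sklyar and Rezounenko for
$\det A_{-1}\ne0$. Rabah, Sklyar and Barkhayev then removed this restriction.

\begin{thr}[\cite{RSR05,RSB12}]\label{old1}
Let $Kf=A_{-1}f(-1)$ and $\sigma(\A)\subset\{\re\lambda<0\}$.
\begin{itemize}
\item[\rm(i)] If all $\mu\in\sigma_1$ are algebraically simple, the system is
strongly stable.
\item[\rm(ii)] If some $\mu\in\sigma_1$ has a nontrivial Jordan block, the
system is unstable.
\item[\rm(iii)] In the remaining case both stability and instability occur,
even for systems with the same spectrum.
\end{itemize}
\end{thr}

\begin{thr}[\cite{RSR08,RSB12}]\label{old2}
Let $Kf=A_{-1}f(-1)$. The system is regularly stabilizable provided that
\begin{itemize}
\item[\rm(1)] $|\mu|\le1$ for all $\mu\in\sigma(A_{-1})$;
\item[\rm(2)] all $\mu\in\sigma_1$ are algebraically simple;
\item[\rm(3)] $\rank(\Delta(\lambda),B)=n$ for $\re\lambda\ge0$;
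\item[\rm(4)] $\rank(\mu I-A_{-1},B)=n$ for $\mu\in\sigma_1$.
\end{itemize}
\end{thr}

The paper \cite{RSB12} closes with two problems: to clarify the dilemma (iii),
and to treat several neutral delays. Theorem~\ref{old2} raises a third one,
since it does not say whether (2) and (4) are needed.

Let us describe the closest related results. Upper bounds of the form
$Ct^{q-1}\e^{\varkappa t}$ for solutions were obtained by Vlasov and Ivanov
\cite{VI}, by Lesnykh \cite{Les} for scalar equations with general measures,
and by Sklyar and Polak \cite{SP} for one neutral delay. Their exponents are
determined by characteristic roots or by $A_{-1}$, so they do not separate the
two situations in (iii). Assignment of eigenvalues and eigenvectors is studied
in \cite{SRS}. Stabilizability with an arbitrary exponential rate, by a feedback
that is allowed to change $A_{-1}$, is characterized in \cite{RSB17}. We know
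of no earlier criterion for strong stability in case (iii), nor of one for
regular stabilizability in the critical case.

In the present paper we solve the three problems, with no assumption beyond
\eqref{KL}. Write $\jb\lambda=1+|\lambda|$. We prove
(Theorem~\ref{th-stab}) that \emph{the system is strongly stable if and only if
$\det\Delta$ has no zeros on the imaginary axis and, for some $c>0$,}
\begin{equation}\tag{S}\label{S}
\|\Delta(\lambda)y\|\ge c\,\jb\lambda\min\{1,\re\lambda\}\,\|y\|,
\qquad \re\lambda>0,\ y\in\C^n .
\end{equation}
This follows from a two-sided estimate of the growth of the semigroup
(Theorem~\ref{th-growth}). Condition \eqref{S} is an analogue of the resolvent
condition of Kreiss \cite{Kr}. For general semigroups in Hilbert space the Kreiss
condition does not imply boundedness; see \cite{EZ} and, for recent growth
bounds, \cite{Ar}.

Next we prove (Theorem~\ref{th-stz}) that \emph{the system is regularly
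stabilizable if and only if}
\begin{equation}\tag{H1}\label{H1}
\rank(\Delta(\lambda),B)=n,\qquad\re\lambda\ge0,
\end{equation}
\emph{and there are $c>0$ and numbers $w_k\ge0$ with
$\sum_{k\in\Z}w_k^2<\infty$ such that}
\begin{equation}\tag{H2}\label{H2}
\frac{\|\Delta(\lambda)^*y\|}{\jb\lambda}+w_k\|B^*y\|
\ge c\min\{1,\re\lambda\}\,\|y\|,
\qquad \re\lambda>0,\ |\im\lambda-k|\le1,
\end{equation}
\emph{for all $k\in\Z$ and $y\in\C^n$.} The form of this inequality is
reminiscent of the Hautus test of Russell and Weiss \cite{RW} for exact
observability.

For discrete neutral delays, commensurate or not, we derive more explicit
statements. Theorem~\ref{th-tri} extends the trichotomy of
Theorem~\ref{old1} to such systems. Corollary~\ref{col1} shows that, under (4),
regular stabilizability is equivalent to (3) together with the power
boundedness of $A_{-1}$; in particular multiple eigenvalues are allowed.
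Corollary~\ref{col2} gives, under (1)--(3), the exact replacement for (4).

We do not use a Riesz basis of the state space. The starting point is that,
near each point of the imaginary axis, $\jb\lambda\Delta^{-1}(\lambda)$ is a
rational function of bounded degree up to a bounded error. For stability we
combine this with the integration by parts that LeVeque and Trefethen \cite{LT}
and Spijker \cite{Sp} used in the Kreiss matrix theorem. For stabilizability we
follow the plan of \cite{RSR08,RSB12} in treating separately the
high-frequency spectrum and finitely many other eigenvalues. Since moving
eigenvalues is no longer enough, pole assignment is replaced by a uniform
stabilization theorem for matrices (Theorem~\ref{th-fd}). The resulting local
feedbacks are glued by a contraction argument of the kind familiar from
Riemann--Hilbert problems with a small jump.

Section~2 contains the resolvent formula and the local description of
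$\Delta^{-1}$. Section~3 deals with spectral projectors and with the theorem
on matrices, and Section~4 with the growth of the semigroup. The results on
stability and on stabilizability are stated and proved in Sections~5 and~6.

\section{Preliminaries}

The letters $c,C$ denote positive constants that may change from line to line.
They may depend on the system, but not on $k,\tau,\lambda,t$ or on the vectors
involved. For $\varphi\in L_2(-2,0)$, scalar or matrix valued, we put
$\widehat\varphi(\lambda)=\int\e^{\lambda s}\varphi(s)\dd s$. Functions on
smaller intervals are extended by zero.

\subsection{The resolvent and the spectrum}

For $v\in\C^n$ and $g=(g_0,\xi)\in M_2$ define
\begin{gather*}
Jv=(v,0),\qquad E(\lambda)v=(\Delta_0(\lambda)v,\e^{\lambda\theta}v),\qquad
f_\lambda(\theta)=\int_\theta^0\e^{\lambda s}\xi(\theta-s)\dd s,\\
R_0(\lambda)g=(-Kf_\lambda,f_\lambda),\qquad
D(\lambda)g=g_0+\lambda Kf_\lambda+Lf_\lambda .
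\end{gather*}
The functions $E,R_0,D$ are entire, the operators $E(\lambda)$ and
$R_0(\lambda)$ take values in $\Dom(\A)$, and $\B=JB$. The following formulas
are standard; compare \cite{RSR05}, where $\Delta$ has the opposite sign.

\begin{prop}\label{p-res}
We have
\begin{equation}\label{ident}
(\lambda-\A)E(\lambda)=J\Delta(\lambda),\qquad
(\lambda-\A)R_0(\lambda)=I-JD(\lambda).
\end{equation}
The spectrum of $\A$ consists of eigenvalues, and these are the zeros of
$\det\Delta$. Outside the spectrum, $R(\lambda)=(\lambda-\A)^{-1}$ satisfies
\begin{equation}\label{res}
R(\lambda)=R_0(\lambda)+E(\lambda)\Delta^{-1}(\lambda)D(\lambda),\qquad
R(\lambda)J=E(\lambda)\Delta^{-1}(\lambda).
\end{equation}
\end{prop}

\begin{proof}
Since $f_\lambda(0)=0$ and $f_\lambda'=\lambda f_\lambda-\xi$, the identities
\eqref{ident} follow by substitution. Every element of $\Ker(\lambda-\A)$ has
the form $E(\lambda)v$, so this kernel equals $E(\lambda)\Ker\Delta(\lambda)$.
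The remaining assertions follow from \eqref{ident}.
\end{proof}

The graph norm of $(x_0,f)\in\Dom(\A)$ is equivalent to $\|f\|_{H^1}$. Hence
the regular feedbacks are exactly the operators $\F:\Dom(\A)\to\C^p$ bounded in
the graph norm. The closed-loop system is again of the form
\eqref{syst}--\eqref{KL}, and its characteristic matrix is
\begin{equation}\label{closed}
\Delta_\F(\lambda)=\Delta(\lambda)-B\F E(\lambda)
=\bigl(I-B\F R(\lambda)J\bigr)\Delta(\lambda).
\end{equation}

Since $\eta(\{0\})=0$, we can fix $\rho\ge1$ such that
\begin{equation}\label{rho}
\|\lambda^{-1}\Delta(\lambda)-I\|\le\tfrac12,\qquad\re\lambda\ge\rho .
\end{equation}
In each vertical strip of finite width,
\begin{equation}\label{strip}
\|\Delta(\lambda)\|+\|D(\lambda)\|\le C\jb\lambda,\qquad
\|R_0(\lambda)\|\le C,\qquad c\|v\|\le\|E(\lambda)v\|\le C\|v\| .
\end{equation}

\subsection{Local structure of the characteristic matrix}

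For $\tau\in\R$ let $U_\tau$ be the closed disc with centre $\rho+\ii\tau$ and
radius $r=\rho+3$. On this disc $\jb\lambda$ is comparable with $\jb\tau$.

\begin{lem}\label{l-bessel}
For $\varphi\in L_2(-2,0)$ and $g\in M_2$ put
\[
\beta_k(\varphi)=\max_{U_k}\|\widehat\varphi(\lambda)\|,\qquad
\alpha_k(g)=\jb k^{-1}\max_{U_k}\|D(\lambda)g\| .
\]
Then $\sum_{k\in\Z}\beta_k(\varphi)^2\le C\|\varphi\|^2$ and
$\sum_{k\in\Z}\alpha_k(g)^2\le C\|g\|^2$.
\end{lem}

\begin{proof}
The first estimate is the Plancherel--P\'olya inequality. By subharmonicity,
$\beta_k^2$ is at most a constant times the area integral of
$\|\widehat\varphi\|^2$ over the $1$-neighbourhood of $U_k$. These
neighbourhoods have bounded overlap and lie in a fixed strip, so Plancherel's
theorem on vertical lines gives the estimate. Next,
\[
D(\lambda)g=g_0-\int_{-1}^0A_2\xi\dd\theta+\lambda Kf_\lambda
+\int_{-1}^0(\lambda A_2+A_3)f_\lambda\dd\theta .
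\]
Therefore
$\alpha_k(g)\le C\jb k^{-1}\|g\|+C\int\max_{U_k}\|f_\lambda(\theta)\|\dd\nu(\theta)$,
where $\nu=|\eta|+(\|A_2\|+\|A_3\|)\dd\theta$ is a finite measure. For fixed
$\theta$, the function $\lambda\mapsto f_\lambda(\theta)$ is the transform of a
function of norm at most $\|\xi\|$. It remains to use the first estimate and
Minkowski's inequality.
\end{proof}

\begin{lem}\label{l-local}
There are $N\ge1$ and $C$ such that the following holds for every $\tau\in\R$.
\begin{itemize}
\item[\rm(a)] $\det\Delta$ has at most $N$ zeros in $U_\tau$, counted with
multiplicity.
\item[\rm(b)] If $\lambda\in U_\tau$, $0<\delta\le1$ and
$\dist(\lambda,\sigma(\A))\ge\delta$, then
$\jb\tau\|\Delta^{-1}(\lambda)\|\le C\delta^{-N}$.
\item[\rm(c)] In $U_\tau$ we have $\jb\tau\Delta^{-1}=\Pi/q+W$. Here $q$ is a
scalar polynomial with roots in $\sigma(\A)$, $\Pi$ is a matrix polynomial,
both have degree at most $N$, and $W$ is holomorphic with
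$\|W\|+\|W'\|\le C$.
\end{itemize}
\end{lem}

\begin{proof}
All discs in this proof are centred at $\lambda_0=\rho+\ii\tau$. Put
$H=\Delta/\jb\tau$ and $h=\det H$. In the disc of radius $8r$ we have
$\|H\|\le C$, and $|h(\lambda_0)|\ge c$ by \eqref{rho}. By Jensen's formula,
$h$ has at most $N$ zeros in the disc of radius $4r$, with $N$ independent of
$\tau$. This proves (a).

Let $q_1$ be the monic polynomial with these zeros, and let $h_1=h/q_1$. By the
maximum principle $|h_1|\le C_1$ in the disc of radius $8r$. Also
$|h_1(\lambda_0)|\ge c$. Harnack's inequality for the nonnegative harmonic
function $\log(C_1/|h_1|)$ in the disc of radius $4r$ gives $|h_1|\ge c$ in the
disc of radius $3r$. There $\|H^{-1}\|\le C/|q_1|$ by Cramer's rule, and (b)
follows.

Choose a circle of radius between $2r$ and $3r$ whose distance from the roots
of $q_1$ is at least $1/(2N+2)$. On it $\|H^{-1}\|\le C$. Let $q$ be the factor
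of $q_1$ formed by the roots inside the circle. The sum of the principal parts
of $H^{-1}$ at these roots has the form $\Pi/q$. The remainder $W$ is the
Cauchy integral of $H^{-1}$ over the circle. This proves (c).
\end{proof}

\section{Spectral projectors and finite-dimensional blocks}

The results of this section are used only for stabilizability. We cut the
spectrum near and to the right of the imaginary axis into groups of bounded
size. We then show how finite-dimensional systems of bounded size can be
stabilized with uniform bounds.

\subsection{Spectral projectors}

Put $\delta=1/(8N+8)$. By Lemma~\ref{l-local}(a) we can choose
$\tau_k\in[k-\frac12,k]$ at distance at least $2\delta$ from the imaginary
parts of the eigenvalues in $U_k$. Similarly, we choose
$s_k\in[-1,-\frac12]$ at distance at least $2\delta$ from their real parts.
The rectangles
\[
Q_k=\{\lambda:\ s_k\le\re\lambda\le\rho+1,\ \tau_k\le\im\lambda\le\tau_{k+1}\}
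\subset U_k,\qquad k\in\Z,
\]
have disjoint interiors and cover the strip $0\le\re\lambda\le\rho+1$.
Moreover, $\dist(\partial Q_k,\sigma(\A))\ge2\delta$. Let $\gamma_k$ be the
positively oriented boundary of the smaller rectangle
$\{\lambda\in Q_k:\dist(\lambda,\partial Q_k)\ge\delta\}$. It encloses all
eigenvalues lying in $Q_k$. By Lemma~\ref{l-local}(b), \eqref{res} and
\eqref{strip},
\begin{equation}\label{contour}
\|R(\lambda)\|\le C,\qquad
\|\Delta^{-1}(\lambda)\|+\|R(\lambda)J\|\le C\jb k^{-1},\qquad
\lambda\in\gamma_k\cup\partial Q_k .
\end{equation}
Define
\[
P_k=\frac1{2\pi\ii}\oint_{\gamma_k}R(\zeta)\dd\zeta,\qquad
X_k=P_kM_2,\qquad\A_k=\A|_{X_k}.
\]

\begin{lem}\label{l-proj}
The following estimates hold uniformly in $k$.
\begin{itemize}
\item[\rm(a)] $\dim X_k\le nN$, \ $\|P_kg\|\le C\alpha_k(g)\le C\|g\|$, \ and
$\|P_kJ\|\le C\jb k^{-1}$.
\item[\rm(b)] $\|(\lambda-\A_k)^{-1}\|\le C/(1+|\lambda-\ii k|)$ for
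$\lambda\notin\Int Q_k$.
\item[\rm(c)] If $\lambda\in Q_k$ and $(\lambda-\A)x=Jv$, then
$\|(I-P_k)x\|\le C\jb k^{-1}\|v\|$.
\end{itemize}
\end{lem}

\begin{proof}
Since $R_0$ is entire,
$P_kg=\frac1{2\pi\ii}\oint_{\gamma_k}E\Delta^{-1}Dg\dd\zeta$. This and
\eqref{contour} give the estimates in (a). The residue at a zero $\zeta$ of
$\det\Delta$ of multiplicity $m$ lies in
$\sum_{j<m}E^{(j)}(\zeta)\C^n$, which gives the bound on the dimension.
Assertion (b) follows from \eqref{contour} and the formula
\[
(\lambda-\A_k)^{-1}P_k
=\frac1{2\pi\ii}\oint_{\gamma_k}\frac{R(\zeta)}{\lambda-\zeta}\dd\zeta .
\]
The part of $\A$ in $\Ker P_k$ has no spectrum in $Q_k$. Thus
$(I-P_k)R(\lambda)J$ extends holomorphically to $Q_k$, and $(I-P_k)x$ in (c) is
the value of this extension on $v$. Now (c) follows from \eqref{contour} and
the maximum principle.
\end{proof}

\subsection{A Kreiss matrix theorem for control systems}

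A matrix is called Hurwitz if its spectrum lies in the open left half-plane.

\begin{thr}[on uniform stabilization]\label{th-fd}
For all $d,p,M$ there is $C=C(d,p,M)$ with the following property. Let
$\sA\in\C^{d\times d}$ and $\sB\in\C^{d\times p}$ satisfy
\begin{itemize}
\item[\rm(a)] $\rank(\lambda-\sA,\sB)=d$ for $\re\lambda\ge0$;
\item[\rm(b)] $(\re\lambda)\|y\|\le M(\|(\lambda-\sA)^*y\|+\|\sB^*y\|)$ for
$\re\lambda>0$ and $y\in\C^d$.
\end{itemize}
Then there is $\sF\in\C^{p\times d}$ such that $\sA+\sB\sF$ is Hurwitz,
$\|\sF\|\le C$, and $\|\e^{t(\sA+\sB\sF)}\|\le C$ for all $t\ge0$.
\end{thr}

For $\sB=0$ this is the Kreiss matrix theorem \cite{Kr} for Hurwitz matrices.
By duality, (b) says that for each $g\in\C^d$ the equation
$(\lambda-\sA)x-\sB u=g$ has a solution with
$\max\{\|x\|,\|u\|\}\le M\|g\|/\re\lambda$.

\begin{proof}
Call a sequence of pairs $(\sA_j,\sB_j)$ of fixed size \emph{admissible} if
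they satisfy (a) and (b) with a common $M$. Call it \emph{good} if they satisfy
the conclusion with a common $C$. It suffices to prove that every admissible
sequence has a good subsequence. We use induction on $d$, the case $d=0$ being
empty, and we pass to subsequences without comment.

Admissibility and goodness are both invariant under the following invertible
transformations of $(\sA_j,\sB_j)$:
\begin{itemize}
\item \emph{scaling}, to $(s_j(\sA_j-\ii\tau_jI),s_j\sB_j)$, with arbitrary
$s_j>0$ and $\tau_j\in\R$;
\item \emph{similarity}, to $(S_j\sA_jS_j^{-1},S_j\sB_j)$, with $S_j$ and
$S_j^{-1}$ bounded;
\item \emph{feedback}, to $(\sA_j+\sB_jG_j,\sB_j)$, with $G_j$ bounded.
\end{itemize}
Suppose that an admissible sequence has the block form
\begin{equation}\label{block}
\sA_j=\begin{pmatrix}\sA_j'&0\\0&\sA_j''\end{pmatrix},\qquad
\sB_j=\begin{pmatrix}\sB_j'\\ \sB_j''\end{pmatrix}.
\end{equation}
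Then $(\sA_j',\sB_j')$ and $(\sA_j'',\sB_j'')$ are admissible, as one sees by
taking $y$ with one zero block. If $\sA_j\to\sA$ and $\sigma(\sA)$ is split
into two disjoint sets, then the corresponding Riesz projectors of $\sA_j$
converge. Hence a convergent sequence of similarities produces the form
\eqref{block}, where the limits $\sA'$, $\sA''$ of the blocks have these two
sets as spectra.

By (a), the pair $(\sA_j,\sB_j)$ is not of the form $(\ii\tau I,0)$. By scaling
we may therefore assume that $\im\tr\sA_j=0$ and $\|\sA_j\|+\|\sB_j\|=1$. We
may also assume that $(\sA_j,\sB_j)\to(\sA,\sB)$. The limit satisfies (b).

\smallskip\noindent
\emph{Case 1: $\sB\ne0$, or $\sA$ has an eigenvalue with negative real part.}
If $\sB\ne0$, then $\re\tr(\sA-s\sB\sB^*)<0$ for large $s$. So, after a fixed
feedback, we may assume that $\sA$ has an eigenvalue with negative real part.
Pass to the form \eqref{block} with $\sA'$ Hurwitz of positive size. Then
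$\|\e^{t\sA_j'}\|\le C\e^{-ct}$ for all large $j$. The induction hypothesis
gives feedbacks $\sF_j''$ for $(\sA_j'',\sB_j'')$. The feedbacks $(0,\sF_j'')$
produce the Hurwitz matrices
\[
\begin{pmatrix}\sA_j'&\sB_j'\sF_j''\\0&\sA_j''+\sB_j''\sF_j''\end{pmatrix}.
\]
Their exponentials are uniformly bounded by the variation of constants formula.

\smallskip\noindent
\emph{Case 2: $\sB=0$ and $\sigma(\sA)\subset\{\re\lambda\ge0\}$.}
Now (b) gives $\|(\lambda-\sA)^{-1}\|\le M/\re\lambda$ for $\re\lambda>0$. So
$\sA$ is diagonalizable with purely imaginary eigenvalues. Since $\tr\sA=0$ and
$\|\sA\|=1$, it has at least two distinct eigenvalues. Pass to the form
\eqref{block} with both blocks of size less than $d$ and
$\sigma(\sA')\cap\sigma(\sA'')=\emptyset$.

Take $\sF_j'$ for the first block by induction, and apply the feedback
$(\sF_j',0)$. As $\sB_j\to0$, the new matrix is block triangular, its diagonal
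blocks still tend to $\sA'$ and $\sA''$, and its off-diagonal block tends to
zero. Since the limit spectra are disjoint, Sylvester's equation provides
similarities $S_j\to I$ that remove the off-diagonal block and keep the
diagonal ones. We have again an admissible sequence of the form \eqref{block}
with $\sB_j\to0$. Its first block is now Hurwitz, with uniformly bounded
exponentials. Repeat the same operation for the second block. This leaves the
first diagonal block unchanged, and the resulting sequence is good with zero
feedback.
\end{proof}

\section{Growth of the semigroup}

In this section we assume that $\sigma(\A)\subset\{\re\lambda\le0\}$, and we
put
\[
\kappa(a)=\sup_{\re\lambda=a}\jb\lambda\,\|\Delta^{-1}(\lambda)\|,
\qquad0<a\le1 .
\]
By \eqref{strip} and Lemma~\ref{l-local}(b), $c\le\kappa(a)\le Ca^{-N}$.

\begin{thr}[on growth]\label{th-growth}
If $\sigma(\A)\subset\{\re\lambda\le0\}$, then for all $t\ge1$
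\begin{equation}\label{growth}
c\sup_{1/t\le a\le1}a\kappa(a)\ \le\ \max_{0\le s\le t}\|\e^{s\A}\|\ \le\
C\sup_{1/t\le a\le1}a\kappa(a).
\end{equation}
\end{thr}

In particular, for $\alpha\ge0$ we have $\|\e^{t\A}\|=O(t^\alpha)$ as
$t\to\infty$ if and only if $\kappa(a)=O(a^{-1-\alpha})$ as $a\to0$.

\begin{rem}
If $\sigma(\A)\subset\{\re\lambda\le\varkappa\}$, the substitution
$z(t)=\e^{\varkappa t}\tilde z(t)$ gives a system of the same class with
characteristic matrix $\Delta(\lambda+\varkappa)$. So the theorem also
describes the growth of $\e^{-\varkappa t}\e^{t\A}$.
\end{rem}

\subsection{The proof of Theorem~\ref{th-growth}}

We first record two consequences of Lemma~\ref{l-local}(c). Let $I_k(a)$ be
the segment $\{a+\ii\omega:|\omega-k|\le\frac12\}$.

\begin{lem}\label{l-rat}
For $0<a'\le a\le1$ and $k\in\Z$,
\begin{gather}
\int_{I_k(a)}\|(\Delta^{-1})'(\lambda)\|\,|\mathrm d\lambda|
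\le C\jb k^{-1}\kappa(a),\label{var}\\
\kappa(a')\le C(a/a')^N\kappa(a).\label{doubling}
\end{gather}
\end{lem}

\begin{proof}
Write $\jb\tau\Delta^{-1}=\Pi/q+W$ in $U_\tau$. Since $\kappa\ge c$, we have
$\|\Pi/q\|\le C\kappa(a)$ on the part of the line $\re\lambda=a$ in $U_\tau$.

Take $\tau=k$. On this line, the real and imaginary parts of each entry of
$\Pi/q$ are real rational functions of $\im\lambda$, of degree at most $2N$ and
without real poles. Each is monotone on each of at most $4N+1$ intervals
covering the line. So its variation on $I_k(a)$ is at most $C\kappa(a)$. As
$\|W'\|\le C$, this proves \eqref{var}.

Now let $\lambda'=a'+\ii\tau$ and $\Sigma=\{a+\ii\omega:|\omega-\tau|\le a\}$.
Every root $\zeta$ of $q$ has $|\lambda'-\zeta|\ge a'$. For $\lambda\in\Sigma$
this gives
$|\lambda-\zeta|\le|\lambda'-\zeta|+2a\le3(a/a')|\lambda'-\zeta|$, whence
$|q(\lambda)|\le(3a/a')^N|q(\lambda')|$. Also
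$\|\Pi(\lambda')\|\le C\max_\Sigma\|\Pi\|$. Indeed, an affine change of
variable takes $\Sigma$ to $[-1,1]$ and $\lambda'$ into the unit disc, and all
norms on polynomials of degree at most $N$ are equivalent. Thus
$\|(\Pi/q)(\lambda')\|\le C(a/a')^N\kappa(a)$, and \eqref{doubling} follows.
\end{proof}

\begin{lem}\label{l-upper}
For $t\ge2$ we have $\|\e^{t\A}\|\le Ct^{-1}\kappa(1/t)$.
\end{lem}

\begin{proof}
Let $g\in\Dom(\A)$ and $\e^{s\A}g=(z(s)-Kz_s,z_s)$. The map
$(x_0,f)\mapsto f(0)$ is continuous on $\Dom(\A)$. Hence, by \eqref{res}, the
Laplace transform of $z$ equals $\Delta^{-1}(\lambda)D(\lambda)g$ for large
$\re\lambda$. Take a row-valued function $\varphi\in C_0^\infty(-2,0)$ and put
$\psi=\widehat\varphi\,\Delta^{-1}Dg$. For large $b$, Parseval's formula gives
\[
\int_{-2}^0\varphi(s)z(t+s)\dd s
=\frac1{2\pi\ii}\int_{\re\lambda=b}\e^{\lambda t}\psi(\lambda)\dd\lambda .
\]
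Put $a=1/t$. In the strip $a\le\re\lambda\le b$ the function $\Delta^{-1}Dg$ is
holomorphic and bounded, by Lemma~\ref{l-local}(b), \eqref{rho} and
\eqref{strip}, while $\widehat\varphi$ decreases rapidly. We may therefore move
the line of integration to $\re\lambda=a$ and integrate by parts:
\[
\Bigl|\int_{-2}^0\varphi(s)z(t+s)\dd s\Bigr|
\le\frac{\e}{2\pi t}\sum_{k\in\Z}\int_{I_k(a)}|\psi'(\lambda)|\,|\mathrm d\lambda| .
\]
The $1$-neighbourhood of $I_k(a)$ lies in $U_k$. By Cauchy's estimates,
$\widehat\varphi$ and its derivative are bounded on $I_k(a)$ by
$\beta_k(\varphi)$, while $Dg$ and its derivative are bounded by
$\jb k\alpha_k(g)$. With \eqref{var}, this bounds the $k$-th integral by
$C\kappa(a)\beta_k(\varphi)\alpha_k(g)$. By Lemma~\ref{l-bessel} the sum is at
most $C\kappa(a)\|\varphi\|_{L_2}\|g\|$. Consequently
\[
\|z\|_{L_2(t-2,t)}\le Ct^{-1}\kappa(1/t)\|g\| .
\]
Finally, the semigroup property and Minkowski's inequality give
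\[
\|\e^{t\A}g\|^2\le C\int_{t-1}^t\|\e^{s\A}g\|^2\dd s\le C\|z\|^2_{L_2(t-2,t)} .
\]
Since $\Dom(\A)$ is dense, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-growth}]
Put $m(t)=\max_{s\le t}\|\e^{s\A}\|\ge1$. The upper bound in \eqref{growth}
follows from Lemma~\ref{l-upper} and $\kappa(1)\ge c$. In particular the
semigroup grows at most polynomially.

Let $\re\lambda=a\in(0,1]$. The resolvent identity gives
\[
E(\lambda)\Delta^{-1}(\lambda)=R(\lambda)J=(I+\rho R(\lambda))R(\lambda+\rho)J,
\]
and $\|R(\lambda+\rho)J\|\le C/\jb\lambda$ by \eqref{res} and \eqref{rho}.
Therefore
\[
\kappa(a)\le C+C\sup_{\re\lambda=a}\|R(\lambda)\|
\le C+C\int_0^\infty\e^{-as}\|\e^{s\A}\|\dd s .
\]
Take $a=1/t$ with $t\ge2$, and split the integral at $\Theta t$, where
$\Theta\ge1$. For $s\ge\Theta t$, Lemma~\ref{l-upper} and \eqref{doubling} give
$\|\e^{s\A}\|\le Cs^{-1}(s/t)^N\kappa(1/t)$. Thus
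\[
\kappa(1/t)\le Ct\,m(\Theta t)
+C\kappa(1/t)\int_\Theta^\infty\e^{-v}v^{N-1}\dd v,
\]
with $C$ independent of $\Theta$. Fix $\Theta$ so large that the last term is
at most $\frac12\kappa(1/t)$. Then $\kappa(1/t)\le Ct\,m(\Theta t)$. Using
\eqref{doubling} once more, we obtain $\kappa(1/s)\le Cs\,m(s)$ for
$s\ge2\Theta$. For $1\le s\le2\Theta$ the same inequality holds because
$\kappa(1/s)\le C$. Since $m$ is nondecreasing, this is the lower bound in
\eqref{growth}.
\end{proof}

\section{Stability analysis}

\begin{thr}[on stability]\label{th-stab}
Let $K$ and $L$ be as in \eqref{KL}. The semigroup $\{\e^{t\A}\}_{t\ge0}$ is
bounded if and only if \eqref{S} holds for some $c>0$. It is strongly stable if
and only if, in addition, $\det\Delta(\ii\omega)\ne0$ for all $\omega\in\R$.
\end{thr}

\begin{proof}
Both boundedness and \eqref{S} imply $\sigma(\A)\subset\{\re\lambda\le0\}$.
Under this inclusion the inequality in \eqref{S} holds automatically for
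$\re\lambda\ge1$, by Lemma~\ref{l-local}(b) and \eqref{rho}. For
$0<\re\lambda\le1$ it means that $a\kappa(a)$ is bounded. So the first
assertion follows from Theorem~\ref{th-growth}.

A strongly stable semigroup is bounded, by the uniform boundedness principle,
and its generator has no imaginary eigenvalues. Conversely, a bounded
$C_0$-semigroup whose generator has no spectrum on the imaginary axis is
strongly stable. This is a case of the theorem of Arendt and Batty \cite{AB} and
Lyubich and V\~u \cite{LV}, which goes back to Sklyar and Shirman \cite{SS}.
\end{proof}

\subsection{Discrete delays and the dilemma}

In this subsection the neutral term is \emph{discrete}:
\begin{equation}\label{discrete}
Kf=\sum_lK_lf(-h_l),\qquad0<h_l\le1,\qquad\sum_l\|K_l\|<\infty .
\end{equation}
The sum may be finite or countable, and the delays are arbitrary. We introduce
two conditions, each required for some $c>0$ and all $\re\lambda>0$:
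\begin{align}
\|\Delta_0(\lambda)y\|&\ge c\min\{1,\re\lambda\}\|y\|,\quad y\in\C^n,
\tag{K1}\label{K1}\\
|\det\Delta_0(\lambda)|&\ge c\min\{1,\re\lambda\}.\tag{K2}\label{K2}
\end{align}
Since $\Delta_0$ is bounded in the right half-plane, \eqref{K2} implies
\eqref{K1}. Suppose that $Kf=A_{-1}f(-1)$, so that
$\Delta_0=I-\e^{-\lambda}A_{-1}$. The Jordan form shows that \eqref{K1} means
that $A_{-1}$ is power bounded, and that \eqref{K2} means conditions (1) and
(2) of Theorem~\ref{old2}. Thus the next theorem contains Theorem~\ref{old1}.

\begin{thr}[on the trichotomy]\label{th-tri}
Let $K$ be of the form \eqref{discrete}.
\begin{itemize}
\item[\rm(i)] If \eqref{K2} holds, then for every $L$ the system is strongly
stable if and only if $\sigma(\A)\subset\{\re\lambda<0\}$.
\item[\rm(ii)] If \eqref{K1} fails, then the semigroup is unbounded for every
$L$.
\item[\rm(iii)] Let \eqref{K1} hold and \eqref{K2} fail. Then the system is
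strongly stable for some $L$. On the other hand, fix any $L$ with
$\sigma(\A)\subset\{\re\lambda<0\}$. In the set of all operators
$H^1\to\C^n$ giving the same function $\det\Delta$, with the operator norm,
those that give an unbounded semigroup form a dense $G_\delta$ subset.
\end{itemize}
\end{thr}

The proof uses limits of translates of $\Delta$. Let $|\omega_j|\to\infty$. By
Montel's theorem and the Riemann--Lebesgue lemma, along a subsequence
\begin{equation}\label{limit}
\Delta_0(\lambda+\ii\omega_j)\to\Delta_\infty(\lambda),\qquad
H_j(\lambda):=\frac{\Delta(\lambda+\ii\omega_j)}{\ii\omega_j}\to\Delta_\infty(\lambda)
\end{equation}
locally uniformly in $\C$. The entire function $\Delta_\infty$ does not depend
on $L$, and it inherits \eqref{K1} or \eqref{K2} from $\Delta_0$. By
Dirichlet's approximation theorem there is a sequence $\omega_j\to+\infty$ with
$\e^{\ii\omega_jh_l}\to1$ for each $l$. For this sequence
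$\Delta_\infty=\Delta_0$; we refer to this fact as \emph{recurrence}.

\begin{lem}\label{l-simple}
Assume \eqref{K2}. Let $\lambda_j=a_j+\ii\omega_j$ with $0<a_j\le\rho$ and
$|\omega_j|\to\infty$. Let $y_j$ be unit vectors with
$\|\Delta(\lambda_j)^*y_j\|=o(a_j|\omega_j|)$. Then, along a subsequence,
$a_j\to0$ and there are $\zeta_j\in\sigma(\A)$ and unit vectors
$\tilde y_j\in\Ker\Delta(\zeta_j)^*$ such that
\[
|\zeta_j-\lambda_j|+\|\tilde y_j-y_j\|=o(a_j).
\]
\end{lem}

\begin{proof}
We may assume \eqref{limit} and $a_j\to a$. Since $\|H_j(a_j)^*y_j\|=o(a_j)$,
we have $\det H_j(a_j)=o(a_j)$, and so $\det\Delta_\infty(a)=0$. By \eqref{K2},
$a=0$ and this zero is simple. By Hurwitz's theorem there are zeros $\xi_j\to0$
of $\det H_j$ such that $|\det H_j(\lambda)|\ge c|\lambda-\xi_j|$ in a fixed
neighbourhood of $0$. Hence $|a_j-\xi_j|=o(a_j)$, and therefore
$\|H_j(\xi_j)^*y_j\|=o(a_j)$. The matrix $\Delta_\infty(0)$ has rank $n-1$. So
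$H_j(\xi_j)$ has one zero singular value, and the others are bounded away from
zero. It follows that $y_j$ is within $o(a_j)$ of a unit vector
$\tilde y_j\in\Ker H_j(\xi_j)^*$. Put $\zeta_j=\xi_j+\ii\omega_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-tri}]
(i) Only sufficiency needs proof. Suppose that
$\sigma(\A)\subset\{\re\lambda<0\}$ but \eqref{S} fails. A square matrix and
its adjoint have the same singular values, and $\Delta$ is invertible in the
closed right half-plane. Together with \eqref{rho}, this gives sequences as in
Lemma~\ref{l-simple}. Then $\re\zeta_j>0$ for large $j$, a contradiction.

(ii) If the semigroup is bounded, then \eqref{S} holds. Apply it at
$\lambda+\ii\omega_j$, divide by $|\omega_j|$, and use recurrence. The limit is
\eqref{K1}.

(iii) A strongly stable system is obtained from Corollary~\ref{col1} below with
$L=0$ and $B=I$. The proof of that corollary does not use the present item.

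Since \eqref{K2} fails, there are points $a_j+\ii\omega_j$ with $a_j>0$ at
which $\det\Delta_0=o(\min\{1,a_j\})$. By \eqref{K1}, every singular value of
$\Delta_0$ at these points is at least $c\min\{1,a_j\}$. Hence $n\ge2$,
$a_j\to0$, and the two smallest singular values tend to zero. By recurrence we
can change the $\omega_j$ so that $\omega_j\to+\infty$ and the last two
properties persist. We obtain a limit \eqref{limit} with
$\dim\Ker\Delta_\infty(0)^*\ge2$. By \eqref{K1}, $\Delta_\infty(a)$ is
invertible for $a>0$.

The set $\mathcal L$ of operators with the given determinant is closed, so it
is a complete metric space. Let $\mathcal O_M$ be its open subset on which
$\sup_{0<a\le1}a\kappa(a)>M$. By Theorem~\ref{th-growth} and Baire's theorem,
it suffices to show that each $\mathcal O_M$ is dense. Take any element of
$\mathcal L$, denote it again by $L$, and let $\varepsilon>0$.

By Hurwitz's theorem there are eigenvalues $\lambda_j=\ii\omega_j+o(1)$. Choose
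unit vectors $y_j\in\Ker\Delta(\lambda_j)^*$ and $v_j\in\Ker\Delta_\infty(0)^*$
with $y_j^*v_j=0$. We may assume that $y_j\to y$ and $v_j\to v$. Put
$\ell_j=y_j^*D(\lambda_j)$. For $x=(x_0,f)\in\Dom(\A)$, formula \eqref{res} and
continuity in $\lambda$ give $D(\lambda)(\lambda-\A)x=\Delta(\lambda)f(0)$.
Hence $\ell_j\A x=\lambda_j\ell_jx$. By \eqref{strip}, it follows that
$|\ell_jx|\le C\|\A x\|$ with $C$ independent of $j$. It also follows that
$\ell_jR(\lambda)J=y_j^*/(\lambda-\lambda_j)$.

Thus $L+\varepsilon v_j\ell_j$ is within $C\varepsilon$ of $L$. By
\eqref{closed} its characteristic matrix is
\[
\widetilde\Delta_j(\lambda)
=\Bigl(I-\frac{\varepsilon v_jy_j^*}{\lambda-\lambda_j}\Bigr)\Delta(\lambda).
\]
Since $y_j^*v_j=0$, the first factor has determinant $1$, and it is inverted by
changing the sign of $\varepsilon$. So the new operator belongs to
$\mathcal L$, and for fixed $a\in(0,1]$
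\[
\ii\omega_j\widetilde\Delta_j^{-1}(a+\ii\omega_j)y_j\ \longrightarrow\
x_a:=\Delta_\infty^{-1}(a)\Bigl(y+\frac\varepsilon av\Bigr).
\]
As $v^*\Delta_\infty(0)=0$, we have
$\varepsilon/a=v^*\Delta_\infty(a)x_a\le Ca\|x_a\|$. Choose $a$ so small that
$a\|x_a\|>M$. Then $L+\varepsilon v_j\ell_j\in\mathcal O_M$ for large $j$.
\end{proof}

\begin{exm}
The dilemma is illustrated in \cite{RSB12} by the system
\[
\dot z(t)=-\dot z(t-1)+\begin{pmatrix}-b&d\\0&-b\end{pmatrix}z(t),\qquad b>0,
\]
which is stable for $d=0$ and unstable for $d\ne0$. We can find the exact
growth. Put $h(\lambda)=\lambda+b+\lambda\e^{-\lambda}$. The diagonal entries
of $\Delta^{-1}$ are $1/h$, and the upper right entry is $d/h^2$. For
$a=\re\lambda\ge0$,
\[
|h(\lambda)|\ge\sqrt{|\lambda|^2+b^2}-|\lambda|\e^{-a}>0 .
\]
If $a\le1$, this gives $|h|\ge c(a\jb\lambda+\jb\lambda^{-1})\ge c\sqrt a$. So
\eqref{S} holds for $d=0$, and $a\kappa(a)\le Ca^{-1/2}$ for every $d$. The
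function $h$ has zeros $\lambda_k=(2k+1)\pi\ii+o(1)$. The relation
$|\e^{-\lambda_k}|=|1+b/\lambda_k|$ shows that $\re\lambda_k=O(k^{-2})$. For
small $a$, take $k=\lfloor a^{-1/2}\rfloor$ and $\lambda=a+\ii\im\lambda_k$.
Then $|h(\lambda)|\le Cka$, so $a\kappa(a)\ge ca^{-1/2}$ if $d\ne0$. By
Theorem~\ref{th-growth}, $\max_{s\le t}\|\e^{s\A}\|$ is of exact order
$\sqrt t$ for $d\ne0$.
\end{exm}

\section{Stabilizability analysis}

\begin{thr}[on stabilizability]\label{th-stz}
Let $K$ and $L$ be as in \eqref{KL}. The system \eqref{syst} is regularly
stabilizable if and only if \eqref{H1} holds and \eqref{H2} holds for some
$c>0$ and some nonnegative sequence $(w_k)\in\ell_2(\Z)$.
\end{thr}

By \eqref{rho}, the inequality in \eqref{H2} is automatic for
$\re\lambda\ge\rho$.

\begin{proof}[Proof of necessity]
Let $\F$ be a stabilizing feedback of the form \eqref{feedback}. By
Theorem~\ref{th-stab}, $\Delta_\F$ is invertible for $\re\lambda\ge0$, which
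gives \eqref{H1}. It also satisfies \eqref{S}, and so does its adjoint. Since
$\F E(\lambda)=\lambda\widehat F_2(\lambda)+\widehat F_3(\lambda)$, for
$\lambda\in U_k$ we have
\[
\|\Delta_\F(\lambda)^*y\|\le\|\Delta(\lambda)^*y\|+\jb\lambda w_k\|B^*y\|,
\qquad w_k=\beta_k(F_2)+\beta_k(F_3).
\]
By Lemma~\ref{l-bessel}, $(w_k)\in\ell_2$. This proves \eqref{H2}.
\end{proof}

\begin{proof}[Proof of sufficiency]
Increasing the weights, we may assume that all $w_k>0$. We use the notation of
Section~3.

\medskip\noindent
\emph{Step 1: stabilization of one block.}
Put $\B_k=\jb kw_kP_k\B:\C^p\to X_k$. We check that the pairs $(\A_k,\B_k)$
satisfy the assumptions of Theorem~\ref{th-fd} with $M$ independent of $k$. Let
$g\in X_k$ and $\re\lambda\ge0$. We have to solve
\begin{equation}\label{blockeq}
(\lambda-\A_k)x-\B_ku=g,
\end{equation}
with $\|x\|+\|u\|\le C\|g\|/\re\lambda$ when $\re\lambda>0$. If
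$\lambda\notin Q_k$, take $u=0$ and use Lemma~\ref{l-proj}(b). If
$\lambda\in Q_k$, then by \eqref{H1} there are $v,u$ with
\[
\Delta(\lambda)v-\jb kw_kBu=D(\lambda)g .
\]
When $\re\lambda>0$, condition \eqref{H2} and duality allow us to choose them
so that
\[
\|v\|+\|u\|\le\frac{C\|D(\lambda)g\|}{\jb k\re\lambda}
\le\frac{C\|g\|}{\re\lambda}.
\]
By \eqref{ident}, $x=P_k(R_0(\lambda)g+E(\lambda)v)$ solves \eqref{blockeq}.
By \eqref{strip} it has the required bound.

Since $\dim X_k\le nN$, Theorem~\ref{th-fd} gives operators
$\sF_k:X_k\to\C^p$ such that $\A_k+\B_k\sF_k$ is Hurwitz and
\begin{equation}\label{blockres}
\|\sF_k\|\le C,\qquad
\|(\lambda-\A_k-\B_k\sF_k)^{-1}\|\le C/\re\lambda,\quad\re\lambda>0 .
\end{equation}
Define
\[
\F_k=\jb kw_k\sF_kP_k,\qquad\phi_k(\lambda)=\F_kR(\lambda)J,\qquad
\Delta_k:=\Delta_{\F_k}=(I-B\phi_k)\Delta .
\]
(Only indices $k\ne0$ will be used, so $\Delta_k$ cannot be confused with
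$\Delta_0$.) The $p\times n$ matrix function $\phi_k$ is rational with poles
inside $\gamma_k$. By \eqref{contour},
\begin{equation}\label{phik}
\|\phi_k(\lambda)\|\le Cw_k,\qquad\lambda\in\gamma_k\cup\partial Q_k .
\end{equation}
We claim that $\Delta_k(\lambda)$ is invertible for $\lambda\in Q_k$ with
$\re\lambda\ge0$, and that for such $\lambda$
\begin{equation}\label{localS}
\|\Delta_k(\lambda)v\|\ge c\jb k(\re\lambda)\|v\|,\qquad v\in\C^n .
\end{equation}
Put $h=\Delta_k(\lambda)v$ and $x=E(\lambda)v$. Then
$(\lambda-\A)x=J(h+B\F_kx)$. Applying $P_k$ to this equation, and also using
Lemma~\ref{l-proj}(c), we get
\[
(\lambda-\A_k-\B_k\sF_k)P_kx=P_kJh,\qquad
\|(I-P_k)x\|\le C\jb k^{-1}\|h\|+Cw_k\|P_kx\| .
\]
If $h=0$, these relations give $x=0$, and so $v=0$. If $\re\lambda>0$, then
\eqref{blockres} and Lemma~\ref{l-proj}(a) give
$\|x\|\le C\|h\|/(\jb k\re\lambda)$. Since $\|v\|\le C\|x\|$, the claim is
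proved.

\medskip\noindent
\emph{Step 2: gluing.}
The feedbacks $\F_k$ cannot simply be added, since each of them disturbs the
other blocks. We correct them so that on $Q_k$ the total effect differs from
that of $\F_k$ only by an invertible left factor. Fix a large $k_0\ge1$ and put
$\varepsilon=(\sum_{|k|>k_0}w_k^2)^{1/2}$. In Steps 2 and 3 all indices $j,k$
have modulus greater than $k_0$. Constants do not depend on $k_0$.

Consider the Banach space of uniformly bounded families $Z=(Z_k)$, where $Z_k$
is a $p\times n$ matrix function continuous on $Q_k$ and holomorphic inside.
The norm is the supremum norm. Let $\Phi_j^Z$ be the sum of the principal parts
of $(I-Z_jB)\phi_j$ in $Q_j$. It is a rational function, and
\begin{equation}\label{Phij}
\Phi_j^Z(\lambda)=\frac1{2\pi\ii}\oint_{\gamma_j}
\frac{(I-Z_j(\zeta)B)\phi_j(\zeta)}{\lambda-\zeta}\dd\zeta,
\qquad\lambda\notin\Int Q_j .
\end{equation}
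By \eqref{phik}, its norm at such $\lambda$ is at most
$Cw_j(1+\|Z\|)/(1+|\lambda-\ii j|)$. By the Cauchy--Schwarz inequality,
$\Phi^Z=\sum_j\Phi_j^Z$ converges to a meromorphic function, and
\begin{equation}\label{Phi}
\|\Phi^Z(\lambda)\|\le C\varepsilon(1+\|Z\|),\qquad
\lambda\notin\textstyle\bigcup_j\Int Q_j .
\end{equation}
Define
\[
(\mathcal TZ)_k=\Phi^Z-(I-Z_kB)\phi_k\quad\text{on }Q_k .
\]
The principal parts cancel, so this function is holomorphic inside $Q_k$. The
maximum principle, \eqref{phik} and \eqref{Phi} give
$\|\mathcal TZ\|\le C\varepsilon(1+\|Z\|)$. The map $\mathcal T$ is affine, and
the same estimates bound its linear part by $C\varepsilon$. So for large $k_0$
it has a fixed point $Z$, with $\|Z\|\le C\varepsilon$.

Write $\Phi=\Phi^Z$ for this $Z$. We take $k_0$ so large that
$\|BZ_k\|\le\frac12$ on $Q_k$ and $\|B\Phi\|\le\frac12$ for
$\re\lambda\ge\rho+1$. The fixed point equation reads
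$\Phi=Z_k+(I-Z_kB)\phi_k$, and it implies
\begin{equation}\label{factor}
I-B\Phi=(I-BZ_k)(I-B\phi_k)\quad\text{on }Q_k .
\end{equation}

\medskip\noindent
\emph{Step 3: the function $\Phi$ comes from a regular feedback.}
Put
\[
\widetilde\F_k=\frac1{2\pi\ii}\oint_{\gamma_k}(I-Z_k(\zeta)B)\F_kR(\zeta)\dd\zeta,
\qquad\F=\sum_k\widetilde\F_k .
\]
Since $\F_kR(\zeta)=\F_kR(\zeta)P_k$, we have
$\|\widetilde\F_kx\|\le C\jb kw_k\|P_kx\|$. Write $x\in\Dom(\A)$ as
$x=R(\rho+2)g$. By Lemma~\ref{l-proj}(a,b),
$\|P_kx\|\le C\jb k^{-1}\alpha_k(g)$. Lemma~\ref{l-bessel} now gives
\[
\sum_k\|\widetilde\F_kx\|\le C\sum_kw_k\alpha_k(g)\le C\|g\| .
\]
Thus $\F$ is bounded in the graph norm, that is, it is a regular feedback.

For $\re\lambda>\rho+1$, substitute
$R(\zeta)R(\lambda)=(R(\zeta)-R(\lambda))/(\lambda-\zeta)$ in the integral for
$\widetilde\F_kR(\lambda)J$. The term containing $R(\lambda)$ is holomorphic in
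$\zeta$ and integrates to zero. By \eqref{Phij} we obtain
$\F R(\lambda)J=\Phi(\lambda)$. By \eqref{closed}, analytic continuation and
\eqref{factor},
\[
\Delta_\F=(I-B\Phi)\Delta\quad\text{in }\C,\qquad
\Delta_\F=(I-BZ_k)\Delta_k\quad\text{on }Q_k .
\]
Combine this with \eqref{localS} on the rectangles $Q_k$, and with \eqref{rho}
for $\re\lambda\ge\rho+1$. We conclude that, in the closed right half-plane and
outside the compact set $\bigcup_{|l|\le k_0}Q_l$, the matrix $\Delta_\F$ is
invertible and satisfies the inequality in \eqref{S}.

\medskip\noindent
\emph{Step 4: the remaining eigenvalues.}
The operator $\A'=\A+\B\F$ has finitely many eigenvalues in the closed right
half-plane. Let $P$ be the corresponding Riesz projector, which has finite
rank, and let $\sA'$ be the restriction of $\A'$ to its range. Condition
\eqref{H1} is unchanged by feedback. As in Step~1, it shows that
$(\lambda-\sA',P\B)$ is onto for $\re\lambda\ge0$. By the classical Hautus
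criterion there is $\sF'$ such that $\sA'+P\B\sF'$ is Hurwitz. Put
$\F'=\sF'P$.

Suppose that $(\lambda-\A'-\B\F')x=0$ with $\re\lambda\ge0$. Applying $P$ gives
$Px=0$. Then $\A'x=\lambda x$ and $x\in\Ker P$, so $x=0$. Hence
$\Delta_{\F+\F'}$ is invertible in the closed right half-plane. By
\eqref{closed},
\[
\Delta_{\F+\F'}(\lambda)
=\bigl(I-B\sF'(\lambda-\sA')^{-1}PJ\bigr)\Delta_\F(\lambda),
\]
and the first factor tends to $I$ as $|\lambda|\to\infty$. So
$\Delta_{\F+\F'}$ satisfies the inequality in \eqref{S} for large $|\lambda|$.
For the other $\lambda$ it does so by compactness. By Theorem~\ref{th-stab},
the regular feedback $\F+\F'$ makes the system strongly stable.
\end{proof}

\subsection{Explicit forms of the criterion}

We first keep condition (4) of Theorem~\ref{old2} and remove condition (2).

\begin{col}\label{col1}
Let $K$ be of the form \eqref{discrete}, and suppose that
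\begin{equation}\label{cond4}
\inf\{\|\Delta_0(\ii\omega)^*y\|+\|B^*y\|:\ \omega\in\R,\ \|y\|=1\}>0 .
\end{equation}
Then the system is regularly stabilizable if and only if \eqref{K1} and
\eqref{H1} hold. In particular, let $Kf=A_{-1}f(-1)$ and
$\rank(\mu I-A_{-1},B)=n$ for $\mu\in\sigma_1$. Then the system is regularly
stabilizable if and only if $A_{-1}$ is power bounded and \eqref{H1} holds.
\end{col}

\begin{proof}
Necessity follows from Theorem~\ref{th-stz} and from
Theorem~\ref{th-tri}(ii) applied to the closed-loop system.

Assume \eqref{K1} and \eqref{H1}. The function $\Delta_0$ is Lipschitz
continuous in the closed right half-plane. Using \eqref{cond4} near the
imaginary axis and \eqref{K1} away from it, we find $c_0>0$ such that
\[
\|\Delta_0(\lambda)^*y\|+\|B^*y\|\ge2c_0,\qquad\re\lambda\ge0,\ \|y\|=1 .
\]
Put $\epsilon_k=\beta_k(A_2)+\beta_k(A_3)$, so that $(\epsilon_k)\in\ell_2$.
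Let $|k|$ be so large that $|k|\ge2$ and $\epsilon_k\le c_0/2$. Let
$0<\re\lambda\le\rho$, $|\im\lambda-k|\le1$ and $\|y\|=1$. Then
$\|\lambda^{-1}\Delta(\lambda)-\Delta_0(\lambda)\|\le\epsilon_k$. If
$\|B^*y\|\ge c_0$, then
\[
|\lambda|^{-1}\|\Delta(\lambda)^*y\|+c_0^{-1}\epsilon_k\|B^*y\|
\ge\|\Delta_0(\lambda)^*y\|\ge c\min\{1,\re\lambda\}.
\]
Otherwise $\|\Delta_0(\lambda)^*y\|\ge c_0$, and so
$|\lambda|^{-1}\|\Delta(\lambda)^*y\|\ge c_0/2$. Thus \eqref{H2} holds for
these $k$ with $w_k=\epsilon_k/c_0$. For the finitely many other $k$ it holds
with $w_k=1$, by \eqref{H1} and compactness. Apply Theorem~\ref{th-stz}.

For one delay, \eqref{cond4} is equivalent to the stated rank condition by
compactness of the unit circle.
\end{proof}

Next we keep conditions (1) and (2) and remove condition (4). For
$\lambda\in\sigma(\A)$ put
\[
\chi(\lambda)=\min\{\|B^*y\|:\ \Delta(\lambda)^*y=0,\ \|y\|=1\}.
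\]

\begin{col}\label{col2}
Let $K$ be of the form \eqref{discrete} and satisfy \eqref{K2}. Then the system
is regularly stabilizable if and only if \eqref{H1} holds and
\begin{equation}\label{sum}
\sum_{\lambda\in\sigma(\A),\ \re\lambda>0}
\Bigl(\frac{\re\lambda}{\chi(\lambda)}\Bigr)^2<\infty .
\end{equation}
\end{col}

A condition of the same shape appears in Sun's theorem \cite{Sun} on pole
assignment by a bounded feedback.

\begin{proof}
Under \eqref{H1} all the numbers $\chi(\lambda)$ in \eqref{sum} are positive.
Apply \eqref{H2} at an eigenvalue with $\re\lambda>0$ and
$|\im\lambda-k|\le1$, taking $y$ that attains $\chi(\lambda)$. This gives
$\re\lambda/\chi(\lambda)\le Cw_k$. There are at most $N$ such eigenvalues for
each $k$, so \eqref{sum} is necessary.

Conversely, assume \eqref{H1} and \eqref{sum}. Put
\[
w_k=2^{-|k|}+\max\{\re\lambda/\chi(\lambda):\
\lambda\in\sigma(\A)\cap U_k,\ \re\lambda>0\},
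\]
where the maximum of the empty set is $0$. Then $(w_k)\in\ell_2$. Suppose that
\eqref{H2} fails for every $c>0$. Then there are
$\lambda_j=a_j+\ii\omega_j$ with $0<a_j\le\rho$, integers $k_j$ with
$|\omega_j-k_j|\le1$, and unit vectors $y_j$, such that
\[
\jb{\lambda_j}^{-1}\|\Delta(\lambda_j)^*y_j\|+w_{k_j}\|B^*y_j\|=o(a_j).
\]
By \eqref{H1} and compactness, $|\omega_j|\to\infty$. Take $\zeta_j$ and
$\tilde y_j$ from Lemma~\ref{l-simple}. Then $\zeta_j\in U_{k_j}$ and
$\re\zeta_j=a_j+o(a_j)>0$ for large $j$. Hence
\[
w_{k_j}\|B^*y_j\|\ge w_{k_j}\chi(\zeta_j)-o(a_j)\ge\re\zeta_j-o(a_j)=a_j-o(a_j),
\]
which is a contradiction. So \eqref{H2} holds, and Theorem~\ref{th-stz}
applies.
\end{proof}

\begin{exm}
For $b\in\C$ consider the mixed retarded-neutral system
\[
\dot z_1(t)=-\dot z_1(t-1)+bz_1(t-1)+z_2(t),\qquad\dot z_2(t)=u(t).
\]
Here $A_{-1}=\operatorname{diag}(-1,0)$, $B=(0,1)^T$, and
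\[
\Delta(\lambda)=\begin{pmatrix}\lambda+(\lambda-b)\e^{-\lambda}&-1\\
0&\lambda\end{pmatrix}.
\]
For every $b$, conditions (1)--(3) of Theorem~\ref{old2} hold and (4) fails.
Apart from finitely many, the eigenvalues in $\re\lambda\ge-1$ are the roots
$\lambda_k=(2k+1)\pi\ii+o(1)$ of $\e^\lambda=-1+b/\lambda$. They satisfy
\[
\chi(\lambda_k)=(1+|\lambda_k|^2)^{-1/2},\qquad
\e^{2\re\lambda_k}=1+\frac{|b|^2-2\re(\bar b\lambda_k)}{|\lambda_k|^2}.
\]
If $\im b\ne0$, then $\re\lambda_k\sim-\im b/\im\lambda_k$, and the series
\eqref{sum} diverges. If $b$ is real, then $\re\lambda_k=O(k^{-2})$, and it
converges. So the system is regularly stabilizable exactly when $b$ is real.

For real $b\ne0$ we have $\re\lambda_k\sim b^2/(2|\lambda_k|^2)$, so infinitely
many eigenvalues are unstable. Thus (4) is not necessary even in that
situation, while (1)--(3) alone are not sufficient.
\end{exm}

\section{Conclusion and perspectives}

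For systems \eqref{syst}--\eqref{KL}, strong stability, the order of growth of
the semigroup and regular stabilizability are all determined by explicit
inequalities for $\Delta(\lambda)$ and $B$. No condition on the number of
delays, on their commensurability, on the rank of the neutral term or on
multiplicities is needed. For discrete delays, the location of the spectrum
decides stability in case (i) of Theorem~\ref{th-tri}, and never suffices to
guarantee it in the other two cases.

Two limitations remain. The constant in Theorem~\ref{th-fd} is obtained by
compactness, so we have no explicit bound for the stabilizing feedback. Also,
Lemma~\ref{l-bessel} rests on Plancherel's theorem, and we make no claim about
state spaces based on $L_q$ with $q\ne2$ or on continuous functions.

\begin{thebibliography}{99}

\bibitem{AB} W.~Arendt, C.J.K.~Batty, Tauberian theorems and stability of
one-parameter semigroups, Trans. Amer. Math. Soc. 306 (1988), 837--852.

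\bibitem{Ar} L.~Arnold, Polynomial gaps below linear growth for Kreiss bounded
semigroups and operators, arXiv:2608.13397 (2026).

\bibitem{BHS} J.A.~Burns, T.L.~Herdman, H.W.~Stech, Linear functional
differential equations as semigroups on product spaces, SIAM J. Math. Anal. 14
(1983), 98--116.

\bibitem{EZ} T.~Eisner, H.~Zwart, Continuous-time Kreiss resolvent condition on
infinite-dimensional spaces, Math. Comp. 75 (2006), 1971--1985.

\bibitem{Kr} H.-O.~Kreiss, \"Uber Matrizen die beschr\"ankte Halbgruppen
erzeugen, Math. Scand. 7 (1959), 71--80.

\bibitem{Les} A.A.~Lesnykh, Estimates of the solutions of
difference-differential equations of neutral type, Mat. Zametki 81 (2007),
569--585.

\bibitem{LT} R.J.~LeVeque, L.N.~Trefethen, On the resolvent condition in the
Kreiss matrix theorem, BIT 24 (1984), 584--591.

\bibitem{LV} Yu.I.~Lyubich, V\~u Qu\^oc Ph\'ong, Asymptotic stability of linear
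differential equations in Banach spaces, Studia Math. 88 (1988), 37--42.

\bibitem{RSB12} R.~Rabah, G.M.~Sklyar, P.Yu.~Barkhayev, Stability and
stabilizability of mixed retarded-neutral type systems, ESAIM Control Optim.
Calc. Var. 18 (2012), 656--692; arXiv:0909.4070.

\bibitem{RSB17} R.~Rabah, G.M.~Sklyar, P.Yu.~Barkhayev, Exact null
controllability, complete stabilizability and final observability: the case of
neutral type systems, arXiv:1607.01155; published in Int. J. Appl. Math.
Comput. Sci. 27 (2017), 489--499.

\bibitem{RSR05} R.~Rabah, G.M.~Sklyar, A.V.~Rezounenko, Stability analysis of
neutral type systems in Hilbert space, J. Differential Equations 214 (2005),
391--428.

\bibitem{RSR08} R.~Rabah, G.M.~Sklyar, A.V.~Rezounenko, On strong regular
stabilizability for linear neutral type systems, J. Differential Equations 245
(2008), 569--593.

\bibitem{RW} D.L.~Russell, G.~Weiss, A general necessary condition for exact
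observability, SIAM J. Control Optim. 32 (1994), 1--23.

\bibitem{SP} G.M.~Sklyar, P.~Polak, Asymptotic growth of solutions of neutral
type systems, Appl. Math. Optim. 67 (2013), 453--477.

\bibitem{SS} G.M.~Sklyar, V.Ya.~Shirman, On asymptotic stability of linear
differential equation in Banach space, Teor. Funktsii Funktsional. Anal. i
Prilozhen. 37 (1982), 127--132.

\bibitem{SRS} K.V.~Sklyar, R.~Rabah, G.M.~Sklyar, Eigenvalues and eigenvectors
assignment for neutral type systems, C. R. Math. 351 (2013), 91--95.

\bibitem{Sp} M.N.~Spijker, On a conjecture by LeVeque and Trefethen related to
the Kreiss matrix theorem, BIT 31 (1991), 551--555.

\bibitem{Sun} S.-H.~Sun, On spectrum distribution of completely controllable
linear systems, SIAM J. Control Optim. 19 (1981), 730--743.

\bibitem{VI} V.V.~Vlasov, S.A.~Ivanov, Sharp estimates for solutions of systems
with aftereffect, St. Petersburg Math. J. 20 (2009), 193--211.

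\end{thebibliography}
\end{document}
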